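\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}^2}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\Bes}{\dot B^{-1/2}_{2,\infty}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Global strong solutions with large data and sharp $L^2$ decay for the one-dimensional compressible FENE dumbbell model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule
\begin{abstract}
Luo, Luo and Yin proved that small solutions of the compressible FENE dumbbell model with data in $\dot B^{-d/2}_{2,\infty}$ decay like $t^{-d/4}$ in $L^2$ when $d\ge2$. We treat the remaining dimension $d=1$. We first prove global well-posedness for $H^1$ data of any size without vacuum. The solution is bounded uniformly in time if the data are small or the viscosity exceeds $1/3$. For these solutions, data in $\Bes$ give the decay rate $t^{-1/4}(\log t)^{3/4}$, and this rate is attained. The rate $t^{-1/4}$ holds if and only if the data lie in $\Bes$ and two explicit weights are doubling. In particular it holds for all integrable data.
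\end{abstract}
\tableofcontents

\section{Introduction}
We consider the compressible finite extensible nonlinear elastic (FENE) dumbbell model \cite{Bird,LLY1} on the real line:
\begin{align}\label{eq0}
\left\{\begin{array}{l}
\varrho_t+(\varrho u)_x=0,\\[1ex]
(\varrho u)_t+(\varrho u^2)_x-\nu u_{xx}+(\varrho^\gamma)_x=\partial_x\int_BR\,\U'\psi\,dR,\\[1ex]
\psi_t+u\psi_x=\partial_R(-u_xR\psi+\psi_R+\U'\psi).
\end{array}\right.
\end{align}
Here $\varrho$ and $u$ are the density and the velocity of the fluid, and $\psi(t,x,\cdot)$ is the probability density of the polymer elongation $R\in B=(-1,1)$, with no flux through $\partial B$. The spring potential is $\U=-k\log(1-R^2)$. The constants $k>0$, $\gamma\ge1$ and $\nu>0$ are arbitrary; in the notation of \cite{LLY1}, $\nu=2\mu+\mu'$.

The equilibrium is $(1,0,\psi_\infty)$ with $\psi_\infty=e^{-\U}/\int_Be^{-\U}dR$. Put
$$\rho=\varrho-1,\qquad g=\frac{\psi-\psi_\infty}{\psi_\infty},\qquad\la f,h\ra=\int_Bfh\,\psi_\infty\,dR.$$
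Let $\LL=L^2(B,\psi_\infty dR)$ and $\HH=\{f\in\LL:f_R\in\LL\}$. Then \eqref{eq0} and its boundary condition become
\begin{align}\label{eq1}
\left\{\begin{array}{l}
\rho_t+((1+\rho)u)_x=0,\\[1ex]
(1+\rho)(u_t+uu_x)-\nu u_{xx}+((1+\rho)^\gamma)_x=\tau_x,\qquad\tau=\la R\,\U',g\ra,\\[1ex]
\la g_t+ug_x,\varphi\ra+\la g_R,\varphi_R\ra=u_x\la R(1+g),\varphi_R\ra\qquad\text{for all }\varphi\in\HH,\\[1ex]
(\rho,u,g)|_{t=0}=(\rho_0,u_0,g_0).
\end{array}\right.
\end{align}

For the incompressible FENE model, N. Masmoudi constructed global strong solutions near equilibrium \cite{Ma08} and global weak solutions \cite{Ma13}. N. Jiang, Y. Liu and T.-F. Zhang \cite{JLZ} obtained small global solutions of a compressible model with unbounded elongation.

\subsection{A short review of the one-dimensional compressible Navier-Stokes equations}
Without polymers, global existence for large data goes back to Ya. Kanel' \cite{Kanel} and to A. V. Kazhikhov and V. V. Shelukhin \cite{KS}; see also D. Hoff \cite{Hoff}. S. Kawashima \cite{Kaw} and T.-P. Liu and Y. Zeng \cite{LZ} showed that small localized solutions approach Burgers diffusion waves. R. Danchin \cite{Danchin} recently studied existence and decay at critical regularity. J. Li and Z. Liu \cite{LiLiu} obtained the optimal $L^\infty$ rate for large integrable perturbations of viscous contact waves. For scalar convection-diffusion equations, non-integrable tails are known to change the asymptotics; see N. De Nitti, L. I. Ignat and F. Quir\'os \cite{DIQ}.

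\subsection{Main results}
Z. Luo, W. Luo and Z. Yin \cite{LLY1} proved global existence for the compressible FENE model when $d\ge2$ and the data are small in $H^s$, $s>1+\frac d2$. For $d\ge3$ and data that also lie in $\dot B^{-d/2}_{2,\infty}$, they obtained
\begin{equation}\label{old}
\|(\rho,u)\|_{L^2}\le C(1+t)^{-\frac d4},\qquad\|g\|_{L^2(\LL)}\le C(1+t)^{-\frac d4-\frac12}.
\end{equation}
They asked what happens for $d\le2$, and proved \eqref{old} for $d=2$ in \cite{LLY2}. Z. Luo, Z. Meng and Z. Yin \cite{LMY} allowed a large $H^2$ norm when $d=2,3$, provided that the $H^1$ norm is small.

We answer the question for $d=1$, and in this dimension we also remove the smallness hypothesis from the existence theorem. Set
$$E(t)=\|(\rho,u)\|_{H^1}^2+\|g\|_{H^1(\LL)}^2,\qquad D(t)=\|\rho_x\|_{L^2}^2+\|u_x\|_{H^1}^2+\|g_R\|_{H^1(\LL)}^2.$$
A strong solution is continuous in time with values in $H^1\times H^1\times H^1(\LL)$, and satisfies $\inf\varrho>0$ and $\int D\,dt<\infty$ on compact time intervals.

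\begin{theo}[Global well-posedness]\label{th1}
Let $(\rho_0,u_0,g_0)\in H^1\times H^1\times H^1(\LL)$ satisfy $\inf(1+\rho_0)>0$, $\la g_0,1\ra=0$ and $1+g_0\ge0$. Then \eqref{eq1} has a unique global strong solution, and $\la g,1\ra=0$, $1+g\ge0$. If in addition $\nu>\frac13$, or $E(0)\le\eps_0$ for a suitable $\eps_0(k,\gamma,\nu)>0$, then
\begin{equation}\label{unif}
\inf_{t,x}\varrho>0,\qquad\sup_{t\ge0}E(t)+\int_0^\infty D(t)\,dt<\infty.
\end{equation}
\end{theo}

\begin{theo}[Large time behaviour]\label{th2}
Let a solution from Theorem \ref{th1} satisfy \eqref{unif}, and let $\rho_0,u_0\in\Bes$. Then, with $L(t)=\log(e+t)$,
\begin{equation}\label{decay}
\|(\rho,u)\|_{L^2}\le C(1+t)^{-\frac14}L(t)^{\frac34},\qquad
\|(\rho_x,u_x)\|_{L^2}+\|g\|_{H^1(\LL)}\le C(1+t)^{-\frac34}L(t)^{\frac34}.
\end{equation}
Both rates are sharp. For every $s\ge1$ there are data $\rho_0=0$, $g_0=0$, $u_0\in H^\infty\cap\Bes$, with $\|u_0\|_{H^s}$ arbitrarily small, such that
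\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{\frac14}(\log t)^{-\frac34}\|(\rho,u)\|_{L^2}>0,\qquad
\limsup_{t\to\infty}t^{\frac34}(\log t)^{-\frac34}\|g\|_{L^2(\LL)}>0.
\end{equation}
\end{theo}

So both estimates in \eqref{old} fail for $d=1$ under the hypotheses of \cite{LLY1}. The next theorem identifies the data for which they hold. A weight $W>0$ is called doubling if $\int_{x-2r}^{x+2r}W\le C\int_{x-r}^{x+r}W$ for all $x\in\R$ and $r>0$. Define
$$c_*=\sqrt\gamma,\qquad\nu_*=\nu+\frac1{2k+3},\qquad\beta=\frac{\gamma+1}{4\nu_*}.$$

\begin{theo}[Characterization of the rate $t^{-1/4}$]\label{th3}
Let a solution from Theorem \ref{th1} satisfy \eqref{unif}. Then $\|(\rho,u)\|_{L^2}=O(t^{-1/4})$ if and only if $\rho_0,u_0\in\Bes$ and both weights
$$W_\pm(x)=\exp\Big(-\beta\int_0^x(u_0\pm c_*\rho_0)\,dx'\Big)$$
are doubling. In this case \eqref{decay} holds with $L\equiv1$.
\end{theo}

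\begin{rema}
If $\rho_0,u_0\in L^1$, then $W_\pm$ are bounded above and below, so \eqref{old} holds with $d=1$ whatever the size of the $L^1$ norm. None of the theorems needs a low-frequency condition on $g_0$.
\end{rema}

\begin{rema}
For large data and $\nu\le\frac13$ we prove global existence, but not \eqref{unif}. The only obstacle is the term $\kappa H$ in the energy identity \eqref{basic}, which has no sign. We do not claim that $\frac13$ is a true threshold.
\end{rema}

The difficulty in Theorem \ref{th1} is that dumbbells near full extension produce a stress of the same order as the viscous stress. We show by compactness that, where the dissipation concentrates, they act as a bounded measurable viscosity. The De Giorgi--Nash--Moser theorem then gives a scale-invariant bound. This bound implies that few dumbbells are near full extension, so that $\tau$ is of lower order after all. For the decay, we compare the solution with two Burgers flows in a norm of $L^1+\dot H^{-1}$ type, and study those flows by the Hopf--Cole formula \cite{Hopf}. We also use the blow-up method for Campanato estimates, the div-curl argument of Murat and Tartar, quadratic normal forms, and Schonbek's Fourier splitting \cite{Sch}, all of which are classical.

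Section 2 collects notation and lemmas. Section 3 proves Theorem \ref{th1}, and Section 4 proves Theorems \ref{th2} and \ref{th3}.

\section{Preliminaries}
We write $|\cdot|_2$ for the norm of $\LL$, $\|\cdot\|$ for the norm of $L^2(\R)$ or $L^2(\R;\LL)$, and $\|\cdot\|_p$ for that of $L^p(\R)$. The positive constants $c,C$ may change from line to line.

The first lemma is the one-dimensional form of estimates in \cite{Ma08}.
\begin{lemm}\label{Ltau}
Let $g\in\HH$ and $\la g,1\ra=0$. Then $g\psi_\infty$ vanishes on $\partial B$, $g\psi_\infty'\in L^1(B)$, and for every $\eps>0$,
$$|g|_2\le C|g_R|_2,\qquad\tau=\la R,g_R\ra,\qquad\tau^2\le\eps|g_R|_2^2+C_\eps|g|_2^2.$$
\end{lemm}
\begin{proof}
The first three claims follow from $|g(R)-g(0)|^2\le|g_R|_2^2\,|\int_0^R\psi_\infty^{-1}|$. The formula for $\tau$ is an integration by parts. For the last claim, approximate $R$ in $\LL$ by a function in $C_c^\infty(B)$ and integrate by parts again.
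\end{proof}

For a probability density $\psi=f\psi_\infty$, $f=1+g$, define
$$H=\int_B\psi\log f\,dR,\qquad I=\int_B\psi\,(\partial_R\log f)^2dR,\qquad N=\int_BR^2\psi\,dR.$$
Then $0\le H\le|g|_2^2$, $\tau^2\le I$ and $1+\tau=\int_BR\,\U'\psi\,dR\ge0$. At equilibrium, $N=N_\infty=1/(2k+3)$. Let $W_2$ be the quadratic Wasserstein distance. Since $\U''\ge2k$ and $\psi_\infty^{1/k}$ is concave, the logarithmic Sobolev inequality holds, and so does the HWI inequality with curvature $0$ and dimension $k+1$.

\begin{lemm}[\cite{BE,EKS}]\label{LHWI}
We have $H\le I/(4k)$. For any two probability densities of finite entropy,
\begin{equation}\label{HWI}
H(\psi_1)-H(\psi_2)\le(k+1)\log\Big(1+\frac{W_2(\psi_1,\psi_2)\sqrt{I(\psi_1)}}{k+1}\Big).
\end{equation}
\end{lemm}
The independent coupling gives $W_2^2(\psi,\psi_\infty)\le N+N_\infty\le\frac43$. Hence \eqref{HWI} implies
\begin{equation}\label{HI}
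H^2\le\tfrac43I,\qquad H^4\le CI.
\end{equation}

\begin{lemm}\label{LFP}
Let $\kappa\in L^2(0,T)$ and $g(0)\in\LL$, with $\la g(0),1\ra=0$ and $1+g(0)\ge0$. The equation
\begin{equation}\label{FP}
\la g_t,\varphi\ra+\la g_R,\varphi_R\ra=\kappa\la R(1+g),\varphi_R\ra,\qquad\varphi\in\HH,
\end{equation}
has a unique solution in $C([0,T];\LL)\cap L^2(0,T;\HH)$. It preserves both constraints, and
\begin{gather}
\partial_t|g|_2^2+|g_R|_2^2\le\kappa^2(1+|g|_2^2),\label{g0}\\
H_t+I=\kappa\tau,\qquad N_t=2\kappa N-2\tau,\qquad W_2(\psi(s),\psi(t))\le\int_s^t(|\kappa|+\sqrt I)\,dt'.\label{ident}
\end{gather}
\end{lemm}
\begin{proof}
The choice $\varphi=1$ preserves the mean, and $\varphi=g$ gives \eqref{g0}. Galerkin's method then gives the solution. Testing with $\min(f,0)$ and using Gronwall's lemma gives $f\ge0$. The two identities come from $\varphi=\log(f+\eps)$, $\eps\to0$, and from $\varphi=R^2$. Finally, $\psi$ solves a continuity equation with velocity $\kappa R-\partial_R\log f$, which gives the bound on $W_2$ by \cite[Theorem 8.3.1]{AGS}.
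\end{proof}

\begin{lemm}[\cite{Moser,Aronson,Davies}]\label{Lpar}
Let $a$ be measurable with $c_0\le a\le1/c_0$, and let $Q_r=(-r^2,0)\times(-r,r)$. The following hold with constants depending only on $c_0$.

(1) There is $\alpha_0>0$ such that weak solutions of $u_t=(a(t,y)u_y)_y$ in $Q_1$ satisfy $\operatorname{osc}_{Q_r}u\le Cr^{\alpha_0}\|u\|_{L^2(Q_1)}$ for $r\le\frac12$.

(2) If $\mathcal A=\partial_x(a(x)\partial_x)$ on $\R$, the kernels of $e^{s\mathcal A}$ and $s\mathcal Ae^{s\mathcal A}$ are bounded in absolute value by $G_s(x-x')$, where $G_s(x)=Cs^{-1/2}e^{-cx^2/s}$.
\end{lemm}

For $f\in L^2(\R)$ define the possibly infinite norm
$$\|f\|_*=\sup\Big\{\int f\phi:\ \phi\in H^1,\ \|\phi\|_\infty\le1,\ \|\phi'\|\le1\Big\}.$$
Clearly $\|f\|_*\le\|f\|_1$. If $\chi$ is increasing and bi-Lipschitz, then $\|(f\circ\chi)\chi'\|_*\le C\|f\|_*$. Let $P_r$ be the Fourier multiplier with symbol $\eta_0(\xi/r)$, where $\eta_0\in C_c^\infty$ is even and equals $1$ on $[-1,1]$.

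\begin{lemm}\label{Lstar}
Let $f\in H^1$, $F(x)=\int_0^xf$ and $0<r\le1$. Then
\begin{gather*}
r^{-\frac12}\|P_rf\|+r^{-1}\|P_rf\|_\infty+r^{-\frac32}\|P_rf'\|\le C\|f\|_*,\\
\|F\|_\infty\le C(\|f\|_*+\|f\|),\qquad\|f\|_4^2\le3\|F\|_\infty\|f'\|.
\end{gather*}
\end{lemm}
\begin{proof}
The first line follows by duality from Bernstein's inequalities. To bound $F(x)$, take $\phi=1$ between $0$ and $x$, falling linearly to zero on two unit intervals. The last inequality follows from $\int f^4=-3\int Ff^2f'$.
\end{proof}

A function $f\in L^2$ belongs to $\Bes$ exactly when
$$[f]^2:=\sup_{r>0}\frac1r\int_{|\xi|\le r}|\hat f|^2d\xi<\infty.$$

\begin{lemm}\label{Linv}
Each of the properties ``$f\in\Bes$'' and ``$\exp(-\beta\int_0^xf)$ is doubling'' is unchanged if we add to $f\in L^2$ an element of $L^1\cap L^2$ or the derivative of an $H^1$ function. The same is true if we replace $f$ by $(f\circ\chi)\chi'$, with $\chi$ increasing and bi-Lipschitz.
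\end{lemm}
\begin{proof}
The added functions lie in $\Bes$ and have bounded primitives. Next, $[f]<\infty$ if and only if for each $r>0$ we can write $f=f_1+f_2'$ with $\|f_1\|\le Cr^{1/2}$ and $\|f_2\|\le Cr^{-1/2}$. This property and the doubling property are both preserved by bi-Lipschitz changes of variable.
\end{proof}

\section{Global strong solutions with large data}
We use the mass coordinate $y$, defined by $dy=\varrho\,dx-\varrho u\,dt$. Put
$$v=1/\varrho,\qquad n=v-1,\qquad\ell=\log v,\qquad p=v^{-\gamma},\qquad\kappa=u_x=\ell_t.$$
Then \eqref{eq1} says that $g(\cdot,y)$ solves \eqref{FP} with $\kappa(\cdot,y)$, and that
\begin{equation}\label{lag}
v_t=u_y=v\kappa,\qquad u_t=\sigma_y,\qquad\sigma=\nu\kappa+\tau+1-p.
\end{equation}
The change of variable is bi-Lipschitz, with $\partial_y=v\partial_x$. It preserves the class of strong solutions and the property \eqref{unif}. From now on, $E$ and $D$ are computed for $(n,u,g)$ in the variable $y$. Differentiating \eqref{FP} gives
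\begin{equation}\label{gy}
\tfrac12\partial_t|g_y|_2^2+|g_{yR}|_2^2=\kappa_y\tau_y+\la R(\kappa_yg+\kappa g_y),g_{yR}\ra.
\end{equation}

\begin{prop}\label{Ploc}
For data as in Theorem \ref{th1} there is a unique strong solution on an interval whose length depends only on upper bounds for $E(0)$ and $1/\inf v_0$.
\end{prop}
\begin{proof}
Let $\bar u$ lie in the ball of radius $M$ of $Y_T=C([0,T];H^1)\cap L^2(0,T;H^2)$, $T\le1$. Put $v=v_0+\int_0^t\bar u_y$ and $\kappa=\bar u_y/v$, and solve \eqref{FP}. Then solve
$$u_t-(\nu u_y/v_0)_y=\partial_y\big(\nu(\kappa-\bar u_y/v_0)+\tau-p\big),\qquad u(0)=u_0.$$
The elliptic operator on the left is self-adjoint with domain $H^2$. So $\|u\|_{Y_T}$ is controlled by $\|u_0\|_{H^1}$ and the $L^2_{t,y}$ norm of the right side. We have $\|v-v_0\|_{H^1}\le T^{1/2}M$. For small $T$, \eqref{g0} and \eqref{gy} bound $g$ by $C_M$ in $C_tH^1(\LL)\cap L^2_tH^1(\HH)$. By Lemma \ref{Ltau}, the right side has norm at most $C_M(\eps+C_\eps T)^{1/2}$. The same estimates, applied to differences, bound its Lipschitz constant in $\bar u$ by this quantity. Choosing $M$, then $\eps$, then $T$, we get a contraction.
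\end{proof}

Let $\Psi(v)=\int_1^v(1-s^{-\gamma})\,ds$ and
$$\mathsf E=\int\Big(\frac{u^2}2+\Psi(v)+vH\Big)dy,\qquad\mathsf D=\int v(\kappa^2+I)\,dy.$$
From \eqref{lag} and \eqref{ident},
\begin{equation}\label{basic}
\frac d{dt}\mathsf E+\int v(\nu\kappa^2-\kappa H+I)\,dy=0.
\end{equation}
In Propositions \ref{Pv}--\ref{PH1} we fix a strong solution on $[0,T)$, $T\le\infty$, and assume that
\begin{equation}\label{K}
\sup_{[0,T)}\mathsf E+\int_0^T\mathsf D\,dt<\infty.
\end{equation}
We also fix $t_1\in(0,1)$ with $2t_1<T$. Constants may depend on the solution, but not on the point $(t,y)\in[0,T)\times\R$.

The density bounds start from the averaging of the momentum equation used in \cite{KS,Hoff}. The polymer stress is handled through the equation for $N$.

\begin{prop}\label{Pv}
We have $c\le v\le C$. Consequently $\kappa,\tau,\sqrt I\in L^2((0,T)\times\R)$.
\end{prop}
\begin{proof}
Fix $y$, and suppose that $\sigma(t,y)=b_1'(t)+b_2(t)$ with $|b_1|\le C$. Put $\lambda=e^{-2b_1/\nu}$. For a constant $a>0$, let
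$$Z=\ell-b_1/\nu-\tfrac12\log(\nu+a\lambda N).$$
Then $Z=\ell+O(1)$. By \eqref{lag} and \eqref{ident},
\begin{equation}\label{Z}
(\nu+a\lambda N)Z'=p+b_2-a\lambda+(a\lambda-1)(1+\tau).
\end{equation}
Recall that $1+\tau\ge0$.

\emph{Lower bound.} Let $x(t)$ be the position of the particle $y$, and let $\Omega=[x(t),x(t)+1]$. The momentum equation gives such a decomposition with
$$b_1=-\int_\Omega\varrho u\,(1+x(t)-x)\,dx,\qquad b_2=\int_\Omega\big(\sigma-\varrho u(u-x'(t))\big)dx.$$
Since $\varrho+\varrho^\gamma\le C(1+\varrho\Psi(1/\varrho))$, \eqref{K} bounds $\int_\Omega(\varrho^\gamma+\varrho|u|)\,dx$. Also $\int_\Omega(|u_x|+|\tau|)\,dx\le C\mathsf D^{1/2}$. Thus $|b_1|\le C$ and $|b_2|\le C(1+\mathsf D)$. Choose $a$ so that $a\lambda\ge1$. When $Z$ is below a fixed constant, $p$ is large and \eqref{Z} gives $Z'\ge-C\mathsf D$. Hence $Z\ge-C$.

\emph{Upper bound.} We now know that $\kappa,\tau,p_t\in L^2_{t,y}$ and $p-1\in L^\infty_tL^2_y$. Let $\chi=\frac12e^{-|y|}$ and $\bar p=\chi*(p-1)$. We use the decomposition
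$$b_1=-\chi'*u,\qquad b_2=\chi*\sigma=\chi*(\nu\kappa+\tau)-\bar p.$$
Since $v\le C(1+\Psi)$, we have $|\chi*u_y|^2\le(\chi*v)(\chi*(v\kappa^2))\le C\chi*(v\kappa^2)$. Multiply the equation $\bar p_y=-\partial_t(\chi*u)+\chi'*(\nu\kappa+\tau)$ by $\bar p_y$ and integrate by parts. This gives
$$\iint\bar p_y^2\le C+C\iint|\bar p_t|\,|\chi*u_y|\le C.$$
Therefore $\int\|\bar p\|_\infty^4dt\le C$, and $\int_0^T(b_2-\eps)_+dt\le C_\eps$ for every $\eps>0$. Choose $a$ and $\eps$ so that $2\eps\le a\lambda\le1$. When $Z$ is large we have $p\le\eps$, and \eqref{Z} gives $Z'\le(b_2-\eps)_+/\nu$. Hence $Z\le C$.
\end{proof}

The next proposition is the main step.
\begin{prop}\label{Pmorrey}
For $t\in[t_1,T)$ and $0\le s\le t_1/4$,
\begin{equation}\label{half}
v(t,y)\le(1+C\sqrt s)\,v(t-s,y).
\end{equation}
\end{prop}
\begin{proof}
For $t_0\in[t_1,T)$, $y_0\in\R$ and $r^2\le t_1$, set
$$\Phi(r)=\frac1r\iint_{(t_0,y_0)+Q_r}(\kappa^2+I).$$
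We claim that there are $\vartheta\in(0,\frac18)$ and $M$, independent of $(t_0,y_0,r)$, such that
\begin{equation}\label{claim}
\Phi(r)\ge M^2\quad\Longrightarrow\quad\Phi(\vartheta r)\le\tfrac12\Phi(r).
\end{equation}
We shall use the following fact. If $u_t=\sigma_y$ in $Q_1$, then for some constant $\bar u$,
\begin{equation}\label{poinc}
\|u-\bar u\|_{L^2(Q_1)}+\sup_t\|u(t)-\bar u\|_{L^2(-\frac12,\frac12)}\le C\|(u_y,\sigma)\|_{L^2(Q_1)}.
\end{equation}
Indeed, $\sigma$ controls the time derivative of a smooth weighted mean of $u$. Poincar\'e's inequality then bounds the first term, and the local energy identity bounds the second.

\emph{Step 1: rescaling.} Suppose that \eqref{claim} fails for a given $\vartheta$ and every $M$. Take cylinders of radii $r_j$ on which it fails, with $\Phi(r_j)=M_j^2\to\infty$. Map them parabolically onto $Q_1$, and put
$$u_j=\frac{u-\bar u_j}{M_j},\quad(\kappa_j,\tau_j,\sigma_j,\sqrt{I_j})=\frac{r_j}{M_j}(\kappa,\tau,\sigma,\sqrt I),\quad H_j=\frac{H-\bar H(y)}{M_j^2},\quad v_j=v.$$
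Here $\bar u_j$ comes from \eqref{poinc}, and $\bar H(y)$ is the time average of $H$ over the cylinder. Then $\iint_{Q_1}(\kappa_j^2+I_j)=1$, $\tau_j^2\le I_j$, and
\begin{gather*}
\partial_tu_j=\partial_y\sigma_j,\qquad\partial_yu_j=v_j\kappa_j,\qquad\sigma_j=\nu\kappa_j+\tau_j+O(M_j^{-1}),\\
\partial_tH_j+I_j=\kappa_j\tau_j,\qquad\partial_tv_j=r_jM_jv_j\kappa_j.
\end{gather*}
Moreover $r_jM_j\le C$ by Proposition \ref{Pv}. Let $e_j(y)=\int_{-1}^0(\kappa_j^2+I_j)\,dt$. From \eqref{HWI}, \eqref{ident} and $\log(1+z)\le\sqrt z$, we get $H_j(s)-H_j(t)\le CM_j^{-1}(e_jI_j(s))^{1/4}$. Averaging in one of the two times gives
$$-CM_j^{-1}e_j^{1/2}\le H_j(t)\le CM_j^{-1}(e_jI_j(t))^{1/4}.$$
Hence $H_j\to0$ in $L^2(Q_1)$, and the negative part of $H_j(0,\cdot)$ tends to $0$ in $L^2(-1,1)$.

\emph{Step 2: the limit equation.} Put $d_j=v_j(\nu\kappa_j^2+I_j)$. For every constant $m$,
\begin{equation}\label{locen}
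\partial_t\big(\tfrac12(u_j-m)^2+v_jH_j\big)-\partial_y\big(\sigma_j(u_j-m)\big)+d_j\to0\quad\text{in }L^1(Q_1).
\end{equation}
By \eqref{poinc} and the Aubin--Lions lemma, a subsequence satisfies $u_j\to u_\infty$ strongly and $(\partial_yu_j,\sigma_j)\rightharpoonup(\partial_yu_\infty,\sigma_\infty)$ weakly in $L^2(Q_1)$. The limit solves $\partial_tu_\infty=\partial_y\sigma_\infty$. Comparing its local energy identity with \eqref{locen}, we see that $d_j\to\sigma_\infty\partial_yu_\infty$ in distributions. We also have $d_j\ge c_0((\partial_yu_j)^2+\sigma_j^2)-o(1)$, where $c_0$ depends only on $\nu$ and the bounds for $v$. By weak lower semicontinuity,
$$\sigma_\infty\partial_yu_\infty\ge c_0\big((\partial_yu_\infty)^2+\sigma_\infty^2\big)\quad\text{a.e.}$$
Thus $\sigma_\infty=a\,\partial_yu_\infty$ for a measurable function $a$ with $c_0\le a\le1/c_0$.

\emph{Step 3: conclusion.} Let $m=u_\infty(0,0)$. Lemma \ref{Lpar}(1) and Caccioppoli's inequality give $|u_\infty-m|\le C\vartheta^{\alpha_0}$ on $Q_{4\vartheta}$ and $\iint_{Q_{2\vartheta}}\sigma_\infty^2\le C\vartheta^{1+2\alpha_0}$. Test \eqref{locen} with a cutoff that equals $1$ on $Q_\vartheta$ and vanishes near the parabolic boundary of $Q_{2\vartheta}$. The term at $t=0$ is at least $-o(1)$ by Step 1. Hence
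$$\limsup_j\iint_{Q_\vartheta}d_j\le C\iint_{Q_{2\vartheta}}\Big(\frac{|u_\infty-m|^2}{\vartheta^2}+\frac{|\sigma_\infty||u_\infty-m|}\vartheta\Big)\le C\vartheta^{1+2\alpha_0}.$$
So $\limsup\Phi(\vartheta r_j)/\Phi(r_j)\le C\vartheta^{2\alpha_0}$, with $C$ independent of $\vartheta$. For small $\vartheta$ this is a contradiction, and \eqref{claim} follows.

By \eqref{claim}, $\Phi(\vartheta r)\le\max\{\frac12\Phi(r),M^2/\vartheta\}$. Since $\Phi(\sqrt{t_1})\le C$, iteration gives $\Phi\le C$. Now let $s=r^2\le t_1/4$. The $y$-derivative of $\int_{t-s}^t\sigma$ is $u(t)-u(t-s)$. Using \eqref{poinc} at scale $2r$, we get
$$\Big|\int_{t-s}^t\sigma(t',y)\,dt'\Big|\le\frac1{2r}\iint_{(t,y)+Q_r}|\sigma|+\int_{y-r}^{y+r}|u(t)-u(t-s)|\,dy'\le Cr.$$
As $1+\tau\ge0$, we have $\nu\ell_t\le\sigma+p$. This gives \eqref{half}.
\end{proof}

\begin{prop}\label{Player}
There is $\delta\in(0,\frac12)$ such that for $t_0\in[t_1,T)$, $y\in\R$ and $r>0$,
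$$\int_{\{1-R^2\le2r\}}\psi(t_0,y,R)\,dR\le Cr^{2\delta}.$$
\end{prop}
\begin{proof}
Fix a small $s_0$. We may assume $r^2\le s_0/2$. For $t_0-s_0/2\le t\le t_0$, put
$$\lambda=\frac{v(t_0,y)}{v(t,y)},\qquad s=t_0-t+r^2,\qquad\zeta=\frac{1-\lambda^2R^2}{\sqrt s}.$$
Then $(\partial_t+\kappa R\partial_R)(\lambda R)=0$. By \eqref{half}, $\zeta\ge-A$ for a constant $A>0$. We use the test function
$$\varphi=s^{-\delta}\phi(\zeta),\qquad\phi(\zeta)=\int_\zeta^\infty e^{h(z)}dz,$$
with $h$ chosen below. Since $\U'\varphi_R\ge0$, \eqref{FP} and Lemma \ref{Ltau} give
\begin{align*}
\frac d{dt}\int_B\varphi\psi\,dR&=\int_B(\varphi_t+\kappa R\varphi_R+\varphi_{RR}-\U'\varphi_R)\psi\,dR\\
&\le s^{-\delta-1}\int_B\Big(\delta\phi-e^h\Big[\frac\zeta2+4\lambda^4R^2h'-2\lambda^2\sqrt s\Big]\Big)\psi\,dR.
\end{align*}
By Proposition \ref{Pv}, $4\lambda^4R^2\le m_1$ for a constant $m_1$. If $s_0$ is small, then $2\lambda^2\sqrt s\le1$, and $4\lambda^4R^2\ge m_0>0$ wherever $\zeta\le8$. Choose a smooth $h$ with $h'=(A+2)/m_0$ on $[-A,8]$, $h'\ge-1/m_1$ everywhere, and $h'=-2/\zeta$ for large $\zeta$. The bracket is then at least $1$ for $\zeta\le8$, and at least $\zeta/4$ for $\zeta\ge8$. Also $\phi\le C(1+|\zeta|)e^h$. So $\int_B\varphi\psi\,dR$ is nonincreasing if $\delta$ is small. At $t=t_0-s_0/2$ we have $\varphi\le C$. At $t=t_0$ we have $\varphi\ge r^{-2\delta}\phi(2)$ on $\{1-R^2\le2r\}$.
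\end{proof}

\begin{prop}\label{Pkappa}
The integrals $\int_{(t,t+1)\cap(0,T)}\kappa^2(t',y)\,dt'$ are bounded uniformly in $(t,y)$. If $T=\infty$, these integrals and $n(t,y)$ tend to $0$ as $t\to\infty$, uniformly in $y$.
\end{prop}
\begin{proof}
Let $\Psi_1(v)=\int_1^v(1-s^{-\gamma})\,ds/s$, which is comparable to $n^2$. At each $y$ we have $\partial_t(H+\Psi_1)+\nu\kappa^2+I=\kappa\sigma$. Since $H\le CI$ and $\Psi_1\le C(p-1)^2\le C(\kappa^2+I+\sigma^2)$, it follows that
\begin{equation}\label{point}
\partial_t(H+\Psi_1)+c(H+\Psi_1+\kappa^2+I)\le C\sigma^2.
\end{equation}
For $T'<T$ put $\mathcal N(f)^2=\sup_{t,y}\int_{(t,t+1)\cap(0,T')}f^2dt'$. Then $\mathcal N(\sigma)$ is finite, because $\sigma\in L^2(0,T';H^1)$. By \eqref{point},
\begin{equation}\label{Nk}
\mathcal N(\kappa)+\mathcal N(\sqrt I)\le C(1+\mathcal N(\sigma)).
\end{equation}

Put $F=\tau+1-p$. Fix $t$ and let $\mathcal A=\frac\nu{v(t)}\partial_y^2$. In the variable $x$ at time $t$, this operator is $\nu\partial_x(v\partial_x)$, so Lemma \ref{Lpar}(2) applies. The function $z(s)=\nu u_y(t-s)/v(t)+F(t)$ satisfies $z(0)=\sigma(t)$ and $z'(s)=-\mathcal A\sigma(t-s)$. Differentiating $e^{s\mathcal A}z(s)$ in $s$, we find for a.e. $t$ and $0<h\le t$ that
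\begin{gather*}
\sigma(t)=e^{h\mathcal A}z(h)+\int_0^h\mathcal Ae^{s\mathcal A}\mathcal R_s(t)\,ds,\\
\mathcal R_s(t)=F(t-s)-F(t)+\nu\kappa(t-s)\Big(1-\frac{v(t-s)}{v(t)}\Big).
\end{gather*}
Hence
\begin{equation}\label{rep}
|\sigma(t)|\le Ch^{-\frac14}\big(1+\|\kappa(t-h)\|+\|\tau(t)\|\big)+\int_0^hG_s*|\mathcal R_s(t)|\,\frac{ds}s.
\end{equation}

We estimate $\mathcal R_s$ for $t\ge2t_1$ and $s\le t_1$. Let $\chi_r(R)$ be a standard cutoff, equal to $0$ where $1-R^2\le r$ and to $1$ where $1-R^2\ge2r$. Put
$$\tau_r=\la R\chi_r,g_R\ra=\int_B\big(R\,\U'\chi_r-(R\chi_r)'\big)\psi\,dR.$$
Proposition \ref{Player} and the Cauchy--Schwarz inequality give $|\tau-\tau_r|\le Cr^\delta\sqrt I$. Equation \eqref{FP} gives $|\partial_t\tau_r|\le Cr^{-2}(|\kappa|+\sqrt I)$. We take $r=s^{1/3}$. For the pressure we use $|p_t|\le C|\kappa|$. For the last term of $\mathcal R_s$, we use $\|v(t)-v(t-s)\|^2\le Cs$, which gives
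$$\big(G_s*|\kappa(t-s)(v(t)-v(t-s))|\big)^2\le Cs^{\frac12}\,G_s*\kappa^2(t-s).$$
By Minkowski's inequality and \eqref{Nk}, these bounds yield
\begin{equation}\label{Rs}
\mathcal N\big(1_{t\ge2t_1}G_s*|\mathcal R_s|\big)\le Cs^{\delta/3}(1+\mathcal N(\sigma)).
\end{equation}
Since $\sigma\in L^2(0,2t_1;H^1)$, \eqref{rep} gives $\mathcal N(\sigma)\le Ch^{-1/4}+Ch^{\delta/3}(1+\mathcal N(\sigma))$ for $h\le t_1$. Taking $h$ small, we bound $\mathcal N(\sigma)$ independently of $T'$. With \eqref{Nk}, this proves the first claim.

Let $T=\infty$, and use \eqref{rep} with $h$ large. For fixed $s$, we have $\|G_s*|\mathcal R_s|\|_\infty\le Cs^{-1/4}\|\mathcal R_s\|$. The norm of the right side in $L^2(t,t+1)$ tends to $0$, because $\kappa,\tau,p_t\in L^2_{t,y}$. By \eqref{Rs} and dominated convergence in $s$,
$$\limsup_{t\to\infty}\ \sup_y\|\sigma(\cdot,y)\|_{L^2(t,t+1)}\le Ch^{-\frac14}.$$
Let $h\to\infty$ and apply \eqref{point}.
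\end{proof}

\begin{prop}\label{PH1}
We have $\sup_{[0,T)}E+\int_0^TD\,dt<\infty$.
\end{prop}
\begin{proof}
By Proposition \ref{Pkappa}, $\int_s^t\kappa^2\le C_\eps+\eps(t-s)$ for every $\eps>0$, uniformly in $y$. Thus \eqref{g0} and Lemma \ref{Ltau} give $|g|_2\le C$, and $\sup_y|g|_2\to0$ if $T=\infty$. Integrating \eqref{g0} in $y$, we get
\begin{equation}\label{gL2}
\frac d{dt}\|g\|^2+\|g_R\|^2\le C\|u_y\|^2.
\end{equation}
In the same way, \eqref{gy} gives $\partial_t|g_y|_2^2+|g_{yR}|_2^2\le C\kappa_y^2+C\kappa^2|g_y|_2^2$, and so
\begin{equation}\label{gyG}
|g_y(t)|_2^2\le Ce^{-ct}|g_y(0)|_2^2+C\int_0^te^{-c(t-s)}\kappa_y^2\,ds.
\end{equation}
Put $Y(t)=1+\int_0^t\|\kappa_y\|^2$. By \eqref{gyG} and Proposition \ref{Pkappa}, $\int_0^t\|\kappa g_y\|^2\le CY$. The momentum equation reads $u_t=\nu\kappa_y+\tau_y+\gamma p\ell_y$. Multiplying it by $\ell_y$, as in \cite{Kanel}, and by $\kappa_y$, we obtain
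\begin{align}
\frac d{dt}\int\Big(\frac\nu2\ell_y^2-u\ell_y\Big)+\gamma\int p\ell_y^2&=\int v\kappa^2-\int\tau_y\ell_y,\label{kanel}\\
\frac12\frac d{dt}\int v\kappa^2+\nu\|\kappa_y\|^2&=-\frac12\int v\kappa^3-\int(\tau_y+\gamma p\ell_y)\kappa_y.\label{kap}
\end{align}
The inequality for $g_y$ and \eqref{kanel} give
\begin{equation}\label{Y}
\|g_y(t)\|^2+\|\ell_y(t)\|^2+\int_0^t\big(\|g_{yR}\|^2+\|\ell_y\|^2\big)\le CY(t).
\end{equation}
In \eqref{kap} we use $\|\kappa\|_3^3\le\eps\|\kappa_y\|^2+C_\eps\|\kappa\|^2(1+\|\kappa\|^2)$, where $\|\kappa\|^2$ is integrable in time.

If $T<\infty$, Lemma \ref{Ltau} and \eqref{Y} give $\int_0^t(\|\tau_y\|^2+\|\ell_y\|^2)\le\eps Y+C_\eps\int_0^tY$. Then \eqref{kap} and Gronwall's lemma bound $\|\kappa\|^2+Y$.

If $T=\infty$, choose $t_\eps$ such that $|g|_2^2+|p-1|+\int_t^{t+1}\kappa^2\le\eps$ for all $t\ge t_\eps$ and all $y$. By \eqref{gy} and $\kappa_y=\partial_t\ell_y$, for $t\ge t_\eps$ we have
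$$-(\tau_y+\gamma p\ell_y)\kappa_y\le-\tfrac12\partial_t\big(|g_y|_2^2+\gamma\ell_y^2\big)+C\eps(\kappa_y^2+\ell_y^2)+\kappa^2|g_y|_2^2.$$
By \eqref{gyG} and \eqref{Y}, the integral of the right side over $(t_\eps,t)\times\R$ is at most $C_\eps+C\eps Y(t)$. For small $\eps$, \eqref{kap} and Gronwall's lemma again bound $\|\kappa\|^2+Y$.

In both cases we conclude by \eqref{K}, \eqref{gL2}, \eqref{Y} and $u_{yy}=v(\kappa_y+\kappa\ell_y)$.
\end{proof}

We also need differential inequalities near equilibrium. Let $\mathcal M$ be the multiplier with symbol $\xi^2/(1+\xi^2)$, and set
$$E_1=\|(n_y,u_y,g_y)\|^2,\qquad D_1=\int n_y\mathcal Mn_y+\|u_{yy}\|^2+\|g_{yR}\|^2.$$

\begin{prop}\label{Psmall}
There are $\delta_0>0$ and functionals $\mathcal E,\mathcal E_1$ with the following property. As long as $\|n\|_\infty+\sup_y|g|_2+E_1^{1/2}\le\delta_0$, we have $\mathcal E\sim E$, $\mathcal E_1\sim E_1$ and
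\begin{equation}\label{lyap}
\mathcal E'+cD\le0,\qquad\mathcal E_1'+cD_1\le C(\|n\|_\infty^2+E_1)E_1.
\end{equation}
\end{prop}
\begin{proof}
Write $\sigma=\gamma n+\nu u_y+\tau+f_1$ and $\kappa(1+g)=u_y+f_2$. Since $\|u_y\|_\infty^2\le\delta_0\|u_{yy}\|$,
$$\|\partial_y(f_1,f_2)\|^2\le C\big(\|n\|_\infty^2+\|u_y\|_\infty^2\big)E_1+C\delta_0^2\|u_{yy}\|^2\le C(\|n\|_\infty^2+E_1)E_1+C\delta_0\|u_{yy}\|^2.$$
The linear coupling terms cancel in the first of the following two estimates, because $\tau_y=\la R,g_{yR}\ra$:
\begin{align*}
\frac d{dt}\big(\gamma\|n_y\|^2+\|u_y\|^2+\|g_y\|^2\big)+\nu\|u_{yy}\|^2+\|g_{yR}\|^2&\le C\|\partial_y(f_1,f_2)\|^2,\\
-\frac d{dt}\int u\mathcal Mn_y+\frac\gamma2\int n_y\mathcal Mn_y&\le C\|(u_{yy},g_{yR},\partial_yf_1)\|^2.
\end{align*}
Since $|\int u\mathcal Mn_y|\le E_1$, we obtain $\mathcal E_1$ by adding a small multiple of the second estimate to the first. Next,
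$$\frac d{dt}\int\Big(\frac{u^2+|g|_2^2}2+\Psi\Big)+\nu\int v\kappa^2+\|g_R\|^2=\int\kappa\la R(g-n),g_R\ra\le C\delta_0\|u_y\|\|g_R\|.$$
Add to this the inequality for $\mathcal E_1$ and a small multiple of \eqref{kanel}. Since $E_1\le CD$, this gives $\mathcal E$.
\end{proof}

\noindent{\bf The proof of Theorem \ref{th1}:}
Let $T$ be the maximal existence time. By \eqref{HI}, $\kappa H\le\frac\nu2\kappa^2+\frac12I+CH$. If $T<\infty$, then \eqref{basic} and Gronwall's lemma give \eqref{K}. Propositions \ref{Pv}, \ref{PH1} and \ref{Ploc} then extend the solution beyond $T$. Hence $T=\infty$.

If $\nu>\frac13$, the bound $H^2\le\frac43I$ gives $\nu\kappa^2-\kappa H+I\ge c(\kappa^2+I)$. So \eqref{K} holds with $T=\infty$, and Propositions \ref{Pv} and \ref{PH1} give \eqref{unif}. If $E(0)$ is small, \eqref{unif} follows from \eqref{lyap} by a continuity argument.\hfill$\Box$

\section{The $L^2$ decay rate}
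\subsection{The Burgers equation}
\begin{prop}\label{Pburg}
Let $b$ solve $b_t+bb_x=\frac12b_{xx}$ with $b(0)=f\in H^1$, and let $F'=f$.

(1) $\|b(t)\|_\infty^3+\|b_x(t)\|^2\le Ct^{-1}\|b(t/2)\|^2$, with an absolute constant.

(2) If $f\in\Bes$, then $\|b(t)\|^2\le Ct^{-1/2}(\log t)^{3/2}$ for $t\ge2$.

(3) $\|b(t)\|^2=O(t^{-1/2})$ if and only if $f\in\Bes$ and $e^{-F}$ is doubling.
\end{prop}
\begin{proof}
The scaling $b\mapsto\lambda b(\lambda^2t,\lambda x)$ preserves $[f]$ and the doubling constant, and multiplies squared $L^2$ norms by $\lambda$. We therefore work at $t=1$ and write $b=b(1,\cdot)$.

Let $\Gamma_x$ be the Gaussian measure with mean $x$ and variance $1$. Define the probability measure $d\mu_x=e^{c_x-F}d\Gamma_x$, where $c_x$ is the normalizing constant. Let $m(x)$ and $V(x)$ be its mean and variance, and let $\mathcal K(x)$ be its entropy relative to $\Gamma_x$. The Hopf--Cole formula gives
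$$b=-\partial_x\log\int e^{-F}d\Gamma_x=x-m,\qquad m'=V,\qquad b_x=1-V.$$
By Jensen's inequality, $\int F\,d\mu_x\le c_x\le\int F\,d\Gamma_x$. Since Gaussians maximize entropy at fixed variance,
\begin{equation}\label{KL}
\tfrac12(b^2+V-1-\log V)\le\mathcal K\le\int F\,d\Gamma_x-\int F\,d\mu_x.
\end{equation}
Let $Mf$ be the uncentred maximal function, so that $|F(z)-F(x)|\le Mf(x)|z-x|$.

(1) Since $b_x\le1$, we have $\|b\|_\infty^3\le3\int b^2(b_x)_+\le3\|f\|^2$. The right side of \eqref{KL} is at most $Mf(m)(1+|b|+\sqrt V)$. Where $V\ge4$, this forces $V\le C\,Mf(m)^2$. Hence
$$\int_{\{V\ge4\}}b_x^2\,dx\le C\int Mf(m(x))^2m'(x)\,dx\le C\|f\|^2.$$
Where $V<4$, we claim that $|b_x|\le C\,Mf(x)$. This is clear if $Mf(x)\ge1$. Otherwise it follows from $|e^{F(x)-F(z)}-1|\le Mf(x)|z-x|e^{|z-x|}$, by comparing the moments of $\mu_x$ and $\Gamma_x$. Thus $\|b_x\|\le C\|f\|$. To get (1), rescale and start the flow at time $t/2$.

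(2) Write $F=F^l+\sum_{j\ge0}F_j$. Here $(F^l)'$ is the part of $f$ with $|\xi|<1$, and $F_j$ is the $L^2$ primitive of the part with $2^j\le|\xi|<2^{j+1}$. Let $\mathcal I_j$ be the set of dyadic intervals of length $2^{-j}$. With $C$ depending only on $[f]$,
\begin{equation}\label{Fj}
\|(F^l)'\|^2+2^j\|F_j\|^2+2^{-j}\|F_j'\|^2\le C,\qquad\sum_{\Omega\in\mathcal I_j}\sup_\Omega|F_j|^2\le C.
\end{equation}
The second bound follows from the first by Sobolev's inequality on each $\Omega$.

The functional $\Lambda_x(\phi)=\log\int\cosh\phi\,d\Gamma_x$ is convex. For $\phi=F-F^l(x)$, Jensen's inequality gives
$$\mathcal K\le\log\int e^{-2\phi}d\Gamma_x-2\log\int e^{-\phi}d\Gamma_x\le\log\int e^{-2\phi}d\Gamma_x+\log\int e^{2\phi}d\Gamma_x\le2\Lambda_x(2\phi).$$
Let $\eps=1/100$, and split the high frequencies by size: $F^s=\sum F_j1_{\{|F_j|\le\eps\}}$ and $F^b=\sum F_j1_{\{|F_j|>\eps\}}$. By \eqref{KL} and convexity,
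$$b(x)^2\le\tfrac43\big(\Lambda_x(6F^l-6F^l(x))+\Lambda_x(6F^s)+\Lambda_x(6F^b)\big).$$
The first term in parentheses is at most $18\,(M(F^l)')^2(x)$, whose integral is bounded. For $q\ge2$, \eqref{Fj} gives $\|F^s\|_q\le\sum_j(C2^{-j}\eps^{q-2})^{1/q}\le2q(C\eps^{q-2})^{1/q}$. Therefore
$$\int\Lambda_x(6F^s)\,dx\le\int\big(\cosh(6F^s)-1\big)\le C\sum_{q\ge2}(12e\eps)^q\le C.$$
For the last term, put $h_i=6\sup_{[i,i+1]}|F^b|$. Since $\|F_j\|_\infty\le C2^{-j/2}\|f\|$, at most $C\log(2+\|f\|)$ indices $j$ contribute to $F^b$. By \eqref{Fj}, each contributes at most $C/\eps$ to $\sum_ih_i$. Moreover,
$$\int\Lambda_x(6F^b)\,dx\le\sum_i\int\log\big(1+(e^{h_i}-1)\Gamma_x([i,i+1])\big)dx\le C\sum_i(h_i+h_i^{3/2}).$$
Indeed, for $h_i\le1$ we use $\log(1+z)\le z$. For $h_i>1$ we bound the integrand by $h_i$ where $|x-i|\le1+2\sqrt{h_i}$, and use the Gaussian tail elsewhere. Thus $\|b\|^2\le C\log^{3/2}(2+\|f\|)$, and (2) follows by scaling.

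(3) Suppose that $[f]<\infty$ and $W=e^{-F}$ is doubling. For intervals $\Omega\subset\Omega'$, the ratio $\int_\Omega W/\int_{\Omega'}W$ is then bounded above and below by constant multiples of positive powers of $|\Omega|/|\Omega'|$. Hence, for some $\delta>0$, the measure $\pi_x=\mu_x+\Gamma_x$ satisfies
\begin{equation}\label{pi}
\pi_x(\Omega)\le C|\Omega|^\delta e^{-\operatorname{dist}(x,\Omega)}\qquad\text{for all intervals with }|\Omega|\le1.
\end{equation}
We use $b=\int(x-z)\,d(\mu_x-\Gamma_x)$, the inequality $|e^s-1|\le|s|(1+e^s)$, and the two bounds on $c_x$. They give
$$|b(x)|\le\int|x-z|\,|F-c_x|\,d\pi_x\le C\|F-F^l(x)\|_{L^2(\pi_x)}\le C\,M(F^l)'(x)+C\sum_j\|F_j\|_{L^2(\pi_x)}.$$
By \eqref{Fj} and \eqref{pi}, $\int\|F_j\|_{L^2(\pi_x)}^2dx\le C2^{-\delta j}$. So $\|b\|\le C$, with a scale-invariant constant, which is the desired decay.

Conversely, let $\|b(t)\|^2\le Ct^{-1/2}$. Duhamel's formula gives
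$$\|e^{t\partial_x^2/2}f\|\le\|b(t)\|+C\int_0^t(t-s)^{-\frac34}\|b(s)\|^2ds\le Ct^{-\frac14},$$
so $[f]<\infty$. By (1), all the rescaled solutions satisfy $\|b(1)\|_\infty\le K$ with the same $K$. Then
$$\int e^{\pm(z-x)}d\mu_x=e^{\frac12}\,\frac{\int W\,d\Gamma_{x\pm1}}{\int W\,d\Gamma_x}\le e^{\frac12+K}.$$
Hence $\mu_x([x-l,x+l])\ge\frac12$ for some $l=l(K)$, which implies $\int_{x-2l}^{x+2l}W\le2e^{2l^2}\int_{x-l}^{x+l}W$. By scaling, the same inequality holds at every radius, with this constant.
\end{proof}

\subsection{Comparison with two Burgers flows}
From now on the solution satisfies \eqref{unif}, and constants may depend on it. We have $E_1\le CD\in L^1(0,\infty)$ and $\|n\|_\infty+\sup_y|g|_2\le CE_1^{1/4}$. Start from a time at which $E_1(t)+\int_t^\infty D$ is small, and use the second inequality in \eqref{lyap} in a continuity argument. This shows that $E_1\to0$. Hence \eqref{lyap} and \eqref{gL2} hold for all $t$ beyond some $t_*$. For small data we can take $t_*=0$.

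For $t\ge t_*$ we use a coordinate in which the flux contains no product of the two sound waves at quadratic order. Let $\theta=(\gamma+1)/4$, $\alpha=\nu_*/2$ and $J=1+\theta n$. We may assume that $J\ge\frac12$. Since $n_t=u_y$, we can define $X(t,y)$ by
$$dX=J\,dy+\theta u\,dt.$$
A conservation law $a_t+f_y=0$ becomes $(a/J)_t+(f+\theta ua/J)_X=0$. With $\tilde n=n/J$, $\tilde u=u/J$ and $S=\nu\kappa+\tau$, we get
$$\tilde n_t=\tilde u_X,\qquad\tilde u_t+(p-1+\theta u\tilde u-S)_X=0.$$
By the choice of $\theta$, $p-1=-\gamma\tilde n+\theta\gamma\tilde n^2+O(\tilde n^3)$. Put $w_\pm=\tilde u\mp c_*\tilde n$, $w=(w_+,w_-)$ and $\mathcal D_\pm=\partial_t\pm c_*\partial_X$. Then
\begin{equation}\label{w}
\mathcal D_\pm w_\pm=(S-\Pi)_X,\qquad\Pi=\frac\theta2(w_+^2+w_-^2)+\mathcal C(w),
\end{equation}
where $\mathcal C$ is smooth and $\mathcal C(w)=O(|w|^3)$. Let $q=N-N_\infty=\la R^2,g\ra$. The equation for $N$ in \eqref{ident} produces the effective viscosity:
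\begin{equation}\label{S}
S=\alpha(w_++w_-)_X-\tfrac12q_t+K_0,\qquad K_0=\nu_*(\kappa-\tilde u_X)+\kappa q-\tfrac\theta2uq_X.
\end{equation}
Here $|\kappa|\le C|w_X|$ and $|\kappa-\tilde u_X|\le C|w||w_X|$.

For $t_0\ge t_*$, let $\omega=(\omega_+,\omega_-)$ solve
\begin{equation}\label{om}
\mathcal D_\pm\omega_\pm+\frac\theta2(\omega_\pm^2)_X=\alpha\,\partial_X^2\omega_\pm,\qquad\omega_\pm(t_0)=w_\pm(t_0).
\end{equation}
Then $\beta\omega_\pm(t_0+t/\nu_*,x\pm c_*t/\nu_*)$ solves the equation of Proposition \ref{Pburg}.

\begin{lemm}\label{Ltrans}
Each of the two properties in Lemma \ref{Linv} holds for $w_\pm(t_0)$ if and only if it holds for $u_0\pm c_*\rho_0$.
\end{lemm}
\begin{proof}
At a fixed time, $w_\pm dX=(u\mp c_*n)\,dy=(u\pm c_*\rho+\rho u)\,dx$, and $\rho u\in L^1\cap L^2$. Moreover,
$$(u\mp c_*n)(t_0,y\pm c_*t_0)=(u\mp c_*n)(0,y)+\partial_y\int_0^{t_0}(\sigma-\gamma n)(t,y\pm c_*t)\,dt,$$
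and the integral belongs to $H^1$. Now apply Lemma \ref{Linv}.
\end{proof}

\begin{prop}\label{Pcomp}
Let $\Lambda$ be the smaller of the norms of $w$ and $\omega$ in $L^4((t_0,\infty)\times\R)$. Then, with $C$ independent of $t_0$,
$$\sup_{t\ge t_0}\|w(t)-\omega(t)\|_*\le C\big(E(t_0)^{\frac12}+\Lambda^2\big).$$
\end{prop}
\begin{proof}
Put $\eps=E(t_0)^{1/2}\le C$. By \eqref{lyap} and the energy identity for \eqref{om}, the following norms over $t\ge t_0$ are at most $C\eps$: those of $w,\omega,q$ in $L^\infty_tL^2_X$, those of $w_X,\omega_X,S,q,q_X$ in $L^2_{t,X}$, and hence that of $q$ in $L^4_{t,X}$. Fix $T>t_0$, and let $\Lambda_T<\infty$ be the sum of the norms of $w$ and $\omega$ in $L^4((t_0,T)\times\R)$. We treat $w_+$. For $w_-$, exchange the indices and replace $c_*$ by $-c_*$.

\emph{Step 1: normal form.} By \eqref{w} and \eqref{S},
$$\mathcal D_+w_++\frac\theta2(w_+^2)_X-\alpha\partial_X^2w_+=\alpha\partial_X^2w_--\theta w_-\partial_Xw_--\frac12q_{tX}+(K_0-\mathcal C)_X.$$
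On the right we substitute $2c_*\partial_Xw_-=\mathcal D_+w_--(S-\Pi)_X$ and $q_t=\mathcal D_+q-c_*q_X$. For $z=w_+-\omega_+$ and $b=\frac\theta2(w_++\omega_+)$, we obtain
\begin{equation}\label{nf}
\mathcal D_+(z+e_1+\partial_Xe_2)+(bz)_X-\alpha z_{XX}=F_0+\partial_XF_1+\partial_X^2F_2,
\end{equation}
where
\begin{gather*}
e_1=\frac\theta{4c_*}w_-^2,\qquad e_2=\frac q2-\frac\alpha{2c_*}w_-,\qquad F_0=-\mathcal C_X-\frac\theta{2c_*}(w_-\Pi_X+S\partial_Xw_-),\\
F_1=K_0+\frac\alpha{2c_*}\Pi_X+\frac\theta{2c_*}w_-S,\qquad F_2=\frac{c_*}2q-\frac\alpha{2c_*}S.
\end{gather*}
H\"older's inequality on $(t_0,T)\times\R$ gives
\begin{equation}\label{err}
\|(F_0,(be_1)_X)\|_{L^1}+\|(F_1,b\,\partial_Xe_2)\|_{L^{4/3}}+\|(F_2,e_1,\partial_Xe_2)\|_{L^2}\le C(\eps+\Lambda_T^2).
\end{equation}

\emph{Step 2: duality.} Let $\phi$ solve the backward equation $\mathcal D_+\phi+b\phi_X+\alpha\phi_{XX}=0$, where $\phi(T)\in H^1$, $\|\phi(T)\|_\infty\le1$ and $\|\phi_X(T)\|\le1$. Since $b$ is bounded, $\phi\in H^1_tL^2_X\cap L^2_tH^2_X$. The maximum principle gives $|\phi|\le1$, so $\|\phi_X\|_4^2\le3\|\phi_{XX}\|$ as in Lemma \ref{Lstar}. Therefore
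$$-\frac12\frac d{dt}\|\phi_X\|^2+\alpha\|\phi_{XX}\|^2=\frac12\int b_X\phi_X^2\le\frac32\|b_X\|\|\phi_{XX}\|.$$
It follows that $\phi_X$ is bounded in $L^\infty_tL^2_X\cap L^4_{t,X}$ and $\phi_{XX}$ is bounded in $L^2_{t,X}$, uniformly in $t_0$ and $T$. By density we may test \eqref{nf} with $\phi$. With $e=e_1+\partial_Xe_2$, this gives
$$\Big[\int(z+e)\phi\Big]_{t_0}^T=\iint\big(F_0\phi-F_1\phi_X+F_2\phi_{XX}-e(b\phi_X+\alpha\phi_{XX})\big).$$
We have $z(t_0)=0$ and $|\int e\phi|\le C\eps$. Integrate the term $be_1\phi_X$ by parts and use \eqref{err}. We find
$$\Delta(T):=\sup_{[t_0,T]}\|w-\omega\|_*\le C(\eps+\Lambda_T^2).$$

\emph{Step 3: closing the estimate.} We have $\Lambda_T\le2\Lambda+\|w-\omega\|_{L^4((t_0,T)\times\R)}$. By Lemma \ref{Lstar},
$$\Delta(T)^2\le C(\eps^2+\Lambda^4)+C\int_{t_0}^T(\Delta(t)^2+\eps^2)\|(w-\omega)_X\|^2dt.$$
Gronwall's lemma finishes the proof.
\end{proof}

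\subsection{Proofs of Theorems \ref{th2} and \ref{th3}}
{\bf Upper bounds.} Let $\rho_0,u_0\in\Bes$. Take $L\equiv1$ if both $W_\pm$ are doubling, and $L=\log(e+t)$ otherwise. Put $a(t)=(L(t)/t)^{1/2}$. It suffices to consider large $t$. For each $t_0\ge t_*$, Lemma \ref{Ltrans} and Proposition \ref{Pburg} give
\begin{equation}\label{omdec}
\|\omega\|^2\le C'ta^3,\qquad\|\omega\|_\infty\le C'a,\qquad\|\omega_X\|^2\le C'a^3.
\end{equation}
Here and below $C'$ may depend on $t_0$.

First take $t_0=t_*$. Since $\|\omega\|_4^4\le C\|\omega\|^3\|\omega_X\|$, we have $\omega\in L^4_{t,X}$. By Proposition \ref{Pcomp}, $\|w-\omega\|_*\le C$. Split $w$ into $P_rw$ and $(1-P_r)w$. Lemma \ref{Lstar} gives, for $0<r\le1$,
\begin{equation}\label{split}
\mathcal E\le C(\|w\|^2+D)\le C(\|\omega\|^2+r+r^{-2}D).
\end{equation}
Choose $r^2=C_1/t$ with $C_1$ large. By \eqref{lyap}, $(t\mathcal E)'\le C(\|\omega\|^2+t^{-1/2})$. Hence
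\begin{equation}\label{Edec}
E(t)+\int_t^\infty D\le Cta^3=Ct^{-\frac12}L^{\frac32}.
\end{equation}
This is the first estimate in \eqref{decay}. It also shows that $w\in L^4_{t,X}$.

For the derivatives, we restart the Burgers flows at a later time. In the variable $y$,
$$u\mp c_*n-\omega_\pm\circ X=J\,(w_\pm-\omega_\pm)\circ X+\theta n\,\omega_\pm\circ X.$$
Let $\eta\in(0,1)$. If $t_0$ is large, Proposition \ref{Pcomp} and \eqref{Edec} show that this function has $\|\cdot\|_*$ norm at most $\eta$ for all $t\ge t_0$. Lemma \ref{Lstar} and \eqref{omdec} then give, for $0<r\le1$,
$$\|n\|_\infty\le C'a+C\eta r+Cr^{-\frac12}E_1^{\frac12},\qquad E_1\le C'a^3+C\eta^2r^3+Cr^{-2}D_1,$$
with $C$ independent of $\eta$. Take $r=(E_1/\eta)^{1/3}$, which is at most $1$ for large $t$. Let $\eta$ be small, and then $M$ large. Whenever $\mathcal E_1\ge Ma^3$, we get $\|n\|_\infty\le CE_1^{1/3}$ and $D_1\ge c\eta^{-2/3}E_1^{5/3}$. At such times \eqref{lyap} yields
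$$\mathcal E_1'\le(C-c\eta^{-\frac23})E_1^{\frac53}\le-\mathcal E_1^{\frac53}\le-\frac2t\mathcal E_1.$$
Since $(a^3)'\ge-\frac3{2t}a^3$, the ratio $\mathcal E_1/a^3$ decreases whenever it exceeds $M$. So $E_1\le Ca^3$. Then \eqref{gL2} and Lemma \ref{Ltau} give $\|g\|^2\le Ca^3$. This proves \eqref{decay} and the sufficiency part of Theorem \ref{th3}.

\medskip\noindent{\bf Necessity in Theorem \ref{th3}.}
Suppose that $\|w\|^2\le Ct^{-1/2}$, and take $t_0=t_*$. Then $\int\|w\|^3\|w_X\|\,dt<\infty$, so $w\in L^4_{t,X}$. By Proposition \ref{Pcomp}, $\|w-\omega\|_*\le C$. As in \eqref{split},
$$\|\omega\|^2\le C(\|w\|^2+r+r^{-2}\|\omega_X\|^2).$$
Since $\frac d{dt}\|\omega\|^2+2\alpha\|\omega_X\|^2=0$, the choice $r^2=C_1/t$ gives $\|\omega\|^2\le Ct^{-1/2}$. Proposition \ref{Pburg}(3) and Lemma \ref{Ltrans} give the stated conditions on the data.

\medskip\noindent{\bf Sharpness in Theorem \ref{th2}.}
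Let $\rho_0=0$, $g_0=0$ and
$$u_0(x)=\frac2\beta\,\frac x{\lambda^2+x^2},\qquad\text{so that}\qquad W_\pm=W=\frac1{1+x^2/\lambda^2}.$$
Since $|\hat u_0|=Ce^{-\lambda|\xi|}$, we have $u_0\in H^\infty\cap\Bes$, and $\|u_0\|_{H^s}\to0$ as $\lambda\to\infty$. Fix a large $\lambda$. We can take $t_0=t_*=0$, with $X=y=x$ at $t=0$. As shown above, $\|w-\omega\|_*\le C$.

We have $\beta\omega_+(t,X+c_*t)=-\partial_X\log\varphi(t,X)$, where $\varphi=e^{\alpha t\partial_X^2}W$. Let $l=(8\nu_*t\log t)^{1/2}$. For large $t$,
$$\varphi(t,0)\ge ct^{-\frac12},\qquad\varphi(t,l)\le W(l/2)+2e^{-l^2/(8\nu_*t)}\le Ct^{-1}.$$
By Lemma \ref{Lstar}, the integrals of $w_+$ and $\omega_+$ over any interval differ by at most $C$. Hence
$$l^{\frac12}\|w_+(t)\|\ge\int_{c_*t}^{c_*t+l}w_+\,dX\ge\frac1\beta\log\frac{\varphi(t,0)}{\varphi(t,l)}-C\ge\frac{\log t}{2\beta}-C.$$
This is the first inequality in \eqref{lower}; that is, $\|(n,u)\|^2\ge cta^3$ with $L=\log(e+t)$.

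For the second, integrate $\frac d{dt}\int(\frac12u^2+\Psi)=-\int u_y(\nu\kappa+\tau)$ and \eqref{gL2} over $(t,\infty)$. This gives $\|(n,u)(t)\|^2\le C\int_t^\infty\|u_y\|^2+Ca^3$. Thus $\int_t^\infty\|u_y\|^2\ge cta^3$ for large $t$.

Choose $\phi(R)$ with $\phi_R\in C_c^\infty(B)$ and $\la R,\phi_R\ra=1$, and put $m=\la g,\phi\ra$. By \eqref{FP}, $m_t=\kappa+O((1+|\kappa|)|g|_2)$. We multiply by $u_y$ and use the smallness of $n$ and $g$:
$$\frac12\|u_y\|^2\le\frac d{dt}\int mu_y+C\|g\|^2+C\|g_y\|\|u_t\|.$$
Here $|\int mu_y|\le Ca^3$ and $\|g_y\|\|u_t\|\le C(D_1D)^{1/2}$. By \eqref{lyap} and \eqref{Edec}, $\int_t^\infty D\le Cta^3$ and $\int_t^\infty D_1=o(ta^3)$. Therefore $\int_t^\infty\|g\|^2\ge cta^3$ for large $t$. This excludes $\|g\|^2=o(a^3)$ and completes the proof of \eqref{lower}.\hfill$\Box$

\phantomsection
\addcontentsline{toc}{section}{\refname}
\end{document}
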